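\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Co}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{ThA}{Theorem A}
\theoremstyle{definition}
\newtheorem{D}[Th]{Definition}
\newtheorem{E}[Th]{Example}
\newtheorem{R}[Th]{Remark}

\begin{document}

\title[Subgroups of the Group of Formal Power Series]{Subgroups of the Group of Formal Power Series beyond the Big Powers Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Brudnyi's combination theorem for the group of formal power series tangent to the identity, allowing free products with arbitrary subgroups and adjunction of roots. The new operations need no big powers condition and, for countable groups, no extension of the coefficient field. In particular, a finitely generated fully residually free group can be realized over a field $\F\subset\Co$ if and only if its abelian subgroups have rank at most $[\F:\Q]$. These results answer two questions of Brudnyi.
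\end{abstract}

\maketitle

\section{Main Results}

For a commutative ring $K$, let $G_K[[r]]$ be the group formed under composition by the series $r+\sum_{n\ge1}c_nr^{n+1}$, $c_n\in K$, and let $G[[r]]:=G_\Co[[r]]$. The question of which abstract groups embed in $G[[r]]$ comes from the holonomy of foliations and from the center problem for differential equations. Brudnyi \cite{Br} proved a combination theorem which shows that all finitely generated fully residually free groups do. Independently, Cantat, Cerveau, Guirardel and Souto \cite{CCGS} realized by convergent germs the fundamental groups of closed orientable surfaces and of closed non-orientable surfaces of genus at least $4$. Both papers rest on big powers arguments and on generic parameters taken from a large field. It is asked in \cite{Br} whether the class of groups embeddable in $G[[r]]$ is closed under free products (Problem (b)), and whether finitely generated fully residually free groups embed in $G_{\bar\Q}[[r]]$ (Problem (c)). We strengthen the combination theorem and obtain positive answers to both questions.

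We first recall the result of \cite{Br}. The centralizer of $u$ in $P$ is denoted by $C_P(u)$, and $\mathfrak c$ is the cardinality of the continuum.

\begin{D}
A group is a \emph{$BP$-group} if, for any nontrivial elements $u_1,\dots,u_k$ with $[u_i,u_{i+1}]\ne1$ for $i<k$, one has $u_1^{n_1}\cdots u_k^{n_k}\ne1$ whenever all the integers $n_i$ are large enough.
\end{D}

Consider two operations on a group $P$.
\begin{itemize}
\item[(B1)] Pass to $P*_CQ$, where $Q$ is a copy of a nontrivial subgroup of $P$, and $C$ is trivial or $C=C_P(u)=C_Q(u)$ with $1\ne u\in Q$.
\item[(B2)] Pass to $P*_C(C\times\Z)$, where $C=C_P(u)$ with $1\neq u\in P$.
\end{itemize}
Throughout the paper, $\delta$ is an ordinal of cardinality at most $\mathfrak c$ and
\begin{equation}\label{chain}
G_0\le G_1\le\dots\le G_\alpha\le\dots\le G_\delta
\end{equation}
is a chain of groups in which each term with a limit index is the union of the earlier terms.

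\begin{ThA}[{\cite[Thm.\,1.2]{Br}}]
If $G_0$ is a $BP$-group embeddable in $G[[r]]$ and every step of \eqref{chain} is of type {\rm(B1)} or {\rm(B2)}, then $G_\delta$ is a $BP$-group embeddable in $G[[r]]$.
\end{ThA}

We allow more general chains. Each $G_\alpha$ will carry a list of \emph{marked} subgroups, the only entry for $G_0$ being $G_0$ itself. A nontrivial element of $G_\alpha$ is \emph{regular} if it is not conjugate into a marked subgroup. Assume that for every $\alpha<\delta$
\[
G_{\alpha+1}=G_\alpha*_{C_\alpha}F_\alpha
\]
in one of the following ways.
\begin{itemize}
\item[(i)] $C_\alpha$ is trivial, and $F_\alpha$ is any group embeddable in $G[[r]]$.
\item[(ii)] $C_\alpha$ is either the centralizer of a regular element $u_\alpha\in G_\alpha$ or an abelian marked subgroup, and $F_\alpha\ge C_\alpha$ is any torsion-free abelian group of cardinality at most $\mathfrak c$.
\item[(iii)] $C_\alpha$ is a marked $BP$-subgroup, and $F_\alpha$ is obtained from it by (B1) or (B2).
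\end{itemize}
In case (i), $F_\alpha$ is added to the list. When $C_\alpha$ is taken from the list, $F_\alpha$ replaces it there. The other entries do not change, and at a limit ordinal each entry is the union of its earlier values. We shall see that the centralizer of a regular element is always abelian.

\begin{Th}\label{main}
For every such chain, $G_\delta$ embeds in $G[[r]]$ if and only if $G_0$ does.
\end{Th}

The embedding statement of Theorem A is the case where all steps are of type (iii). Steps (i) and (ii) involve no $BP$ assumption, and (ii) includes the adjunction of roots. These two steps can also be carried out over a prescribed field.

\begin{Th}\label{field}
Let $\F$ be a subfield of $\Co$. Suppose that $G_\delta$ is countable and that all steps are of type {\rm(i)} or {\rm(ii)}.

\noindent{\rm(a)} $G_\delta$ embeds in $G_\F[[r]]$ if and only if $G_0$ and all $F_\alpha$ do.

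\noindent{\rm(b)} If $G_0$ and all $F_\alpha$ embed in $(\Q,+)$, then every finitely generated subgroup of $G_\delta$ embeds in $G_\Z[[r]]$.
\end{Th}

A group is \emph{fully residually free} if each of its finite subsets is mapped injectively by some homomorphism to a free group. For finitely generated groups of this kind we determine all possible fields of coefficients.

\begin{Th}\label{limit}
Let $\Gamma$ be a finitely generated fully residually free group and $\F$ a subfield of $\Co$. Then $\Gamma$ embeds in $G_\F[[r]]$ if and only if all its abelian subgroups have rank at most $[\F:\Q]$. If $\Gamma$ does not contain $\Z^2$, then it embeds in $G_\Z[[r]]$.
\end{Th}

The case $\F=\bar\Q$ answers Problem (c) of \cite{Br}.

\begin{E}\label{ex}
(1) The free product of at most $\mathfrak c$ arbitrary subgroups of $G[[r]]$ embeds in $G[[r]]$. This answers Problem (b) of \cite{Br}. Let $G$ be such a product, let $u\in G$ not be conjugate into a factor, and let $C=C_G(u)$. Then $G*_C(C\times\langle t\rangle)$ embeds as well, and so does its subgroup $\langle G,tQt^{-1}\rangle\cong G*_CQ$ for any $C\le Q\le G$. Thus both operations of Theorem A can be applied at $u$ without the $BP$ condition.
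\smallskip

\noindent(2) The free $\F$-group, that is, the free group with exponents in $\F$, is obtained from a free group by repeatedly amalgamating $(\F,+)$ along cyclic centralizers \cite{MR}. Hence the free $\Co$-group of rank $\mathfrak c$ embeds in $G[[r]]$, and for countable $\F$ the free $\F$-group of countable rank embeds in $G_\F[[r]]$. For $\F=\Q$ this implies Jaikin-Zapirain's theorem \cite{J} that free $\Q$-groups are residually torsion-free nilpotent. We do not use that theorem.
\smallskip

\noindent(3) For $g\ge3$, the non-orientable surface group
\[
N_g=\langle a_1,\dots,a_{g-1},c\mid a_1^2\cdots a_{g-1}^2=c^2\rangle
\]
is obtained from a free group by one step of type (ii), with infinite cyclic $F_\alpha$. It contains the orientable surface group of genus $g-1$. So the fundamental group of every closed surface of negative Euler characteristic embeds in $G_\Z[[r]]$.
\end{E}

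The group $N_3$ is not fully residually free, and it is excluded both in \cite{Br} and in \cite{CCGS} (see \cite[Rem.\,4.2]{CCGS}). We settle this case for convergent germs too.

\begin{Cor}\label{analytic}
The group $N_3$ embeds in the group of germs of real analytic diffeomorphisms of $(\RR,0)$.
\end{Cor}

\begin{R}
(1) We conjugate the marked subgroups by independent generic series, as Mattei, Rebelo and Reis \cite{MRR} did for cyclic groups of germs. Differentiation with respect to these series gives a cocycle, analogous to the Fox derivative, which we expand in Malcev--Neumann series. Amalgams are then recognized from the supports of the expansions. Division rings containing a group ring were used to recognize amalgams inside free pro-$p$ groups in \cite{J}, and related cocycle arguments appear in \cite{PT}. Lemmas \ref{indep} and \ref{expand} are an instance of the freeness property of division rings studied in \cite{H,Gr}; we prove them directly. The specialization in Section 4 is a form of the Baire category argument of \cite{BGSS,CCGS}.
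\smallskip

\noindent(2) We do not decide whether $G[[r]]$ is itself a $BP$-group (Problem (a) of \cite{Br}), and we do not remove the $BP$ assumption from step (iii). That step is the only place where Theorem A is used.
\end{R}

\section{Auxiliary Results}

\subsection{}\label{powers}
Let $L$ be a field of characteristic zero, let $U:=G_L[[r]]$, and let $U_q$, $q\geq1$, be the normal subgroup of series $r+O(r^{q+1})$. The quotients $U/U_q$ are torsion-free nilpotent. For $g\in U$ and $s\in L$ put
\begin{equation}\label{power}
g^s:=\sum_{k\ge0}\binom sk\Delta^k(r),\qquad \Delta\psi:=\psi\circ g-\psi .
\end{equation}
The operator $\Delta$ raises the order of a series, so the $n$th coefficient of $g^s$ is a polynomial over $\Q$ in $s$ and the first $n$ coefficients of $g$. For $s\in\N$ we get the usual iterate. By polynomiality, $g^{s+t}=g^sg^t$, $(g^s)^t=g^{st}$, and powers commute with conjugation. If $g=r+cr^{q+1}+\cdots$ with $c\ne0$, then $g^s=r+scr^{q+1}+\cdots$.

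For such $g$ we have the well-known equality
\begin{equation}\label{centr}
C_U(g)=\{g^s:s\in L\}\cong(L,+)
\end{equation}
(cf.\ \cite[Sec.\,2.2]{Br}). Indeed, let $h=r+c'r^{q'+1}+\cdots$, $c'\neq0$, commute with $g$. The coefficient of $r^{q+q'+1}$ in $g\circ h-h\circ g$ is $(q-q')cc'$, so $q'=q$. Applying this to $hg^{-c'/c}$ gives $h=g^{c'/c}$. Also, an element normalizing a nontrivial subgroup of $C_U(g)$ lies in $C_U(g)$, because conjugation preserves the term $cr^{q+1}$. By \eqref{centr}, an abelian group embeds in $U$ exactly when it embeds in $(L,+)$.

Fix a total ordering of the additive group of $L$, and declare $g>1$ when $c>0$. This is a bi-invariant ordering of $U$ in which all $U_q$ are convex.

\subsection{}
Let $\mathcal S$ be the ring of Laurent series $\sum_{k\ge k_0}\tau^ks_k(\nu)$, where each $s_k$ is the germ at $+\infty$ of a sequence $\N\to L$, with the multiplication rule $s(\nu)\tau=\tau s(\nu+1)$. The series whose coefficients are rational functions of $\nu$ form a division ring $\mathcal D\subset\mathcal S$.

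The \emph{symbol} of a family $Y_n=\sum_{k\ge0}s_k(n)r^{n+k+1}$, defined for all large $n$, is $\sum_k\tau^ks_k\in\mathcal S$. The group $U$ acts on $L[[r]]$ as on vector fields:
\[
g_*Y:=(g'Y)\circ g^{-1}.
\]
Let $[g]$ be the symbol of $(g_*r^{n+1})_n$. The multiplication rule gives
\begin{equation}\label{symbol}
\text{symbol of }(g_*Y_n)_n=[g]\cdot\bigl(\text{symbol of }(Y_n)_n\bigr).
\end{equation}
In particular, $[gh]=[g][h]$.

For $q\ge1$, let $\mathcal T_q\subset\mathcal D$ consist of all sums
\[
\sum_{m,j\ge0}b_{mj}\,\tau^{m+qj}\nu^j,\qquad b_{mj}\in L.
\]
We have $\tau^k\nu^j\cdot\tau^{k'}\nu^{j'}=\tau^{k+k'}(\nu+k')^j\nu^{j'}$. Hence $\mathcal T_q$ is a ring, complete and separated for the filtration by the ideals $\tau^m\mathcal T_q$. Its graded ring is the commutative ring $L[[\theta]][\tau]$, where $\theta$ is the class of $\tau^q\nu$. As the graded ring is a Noetherian domain, $\mathcal T_q$ is a left and right Noetherian domain (see, e.g., \cite[Ch.\,7]{DDMS}), and so an Ore domain. Let $\mathcal Q_q\subset\mathcal D$ be its division ring of fractions.

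We need two observations. First, $\mathcal T_{q+1}\subset\mathcal T_q$, and only terms with $j\le m$ occur in the above expansion of an element of $\mathcal T_{q+1}$. The leading form of such an element therefore lies in $L[\theta,\tau]$.

Second, let $g=r(1+w(r))\in U_q$, where $w(r)=cr^q+\cdots$ and $c\in L$. Since $(g^{-1})_*r^{n+1}=g(r)^{n+1}/g'(r)$,
\[
[g^{-1}]=\sum_{j\ge0}\frac{w(\tau)^j}{g'(\tau)}\binom{\nu+1}{j}.
\]
This lies in $\mathcal T_q$ and has leading form $e^{c\theta}$. Consequently, $[U_q]\subset\mathcal T_q$ and the leading form of $[g]$ is $e^{-c\theta}$.

\begin{Lm}\label{indep}
If $g_1,\dots,g_l\in U$ lie in distinct cosets of $U_q$, then $[g_1],\dots,[g_l]$ are left linearly independent over $\mathcal Q_q$.
\end{Lm}

\begin{proof}
For $q=1$ there is only one coset. Assume the lemma for $q$, and suppose that $\sum_jb_j[g_j]=0$, where the $b_j\in\mathcal Q_{q+1}$ are nonzero and the $g_j$ are distinct modulo $U_{q+1}$. Both $\mathcal Q_{q+1}$ and $[U_q]$ lie in $\mathcal Q_q$, so the partial sum over each coset of $U_q$ vanishes. After a right translation we may thus assume that $g_j=r+c_jr^{q+1}+\cdots$ with distinct $c_j$. Clearing a common left denominator, we may also assume that $b_j\in\mathcal T_{q+1}$.

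The terms of lowest filtration degree in $\mathcal T_q$ now give $\sum_jp_j(\theta)e^{-c_j\theta}=0$, where the polynomials $p_j$ are not all zero. This is impossible in characteristic zero.
\end{proof}

In particular, the elements $[g]$ are linearly independent over $\Q$. From now on we write $g$ for $[g]$ and regard the group ring $\Q[U]$ as a subring of $\mathcal D$.

\subsection{}
Recall the Malcev--Neumann construction \cite{N}: given a crossed product of a division ring with an ordered group, the formal series with well-ordered support form a division ring containing it. In the ring $\Q((U))$ obtained in this way from $\Q[U]$,
\begin{equation}\label{geom}
(1-u)^{-1}=\sum_{n\ge0}u^n\quad(u>1),\qquad (1-u)^{-1}=-\sum_{n\ge1}u^{-n}\quad(u<1).
\end{equation}
Let $\mathcal R$ be the subring of $\mathcal D$ generated by $\Q[U]$ and the inverses $(1-u)^{-1}$, $1\ne u\in U$.

\begin{Lm}\label{expand}
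There is an injective ring homomorphism $\mathcal R\to\Q((U))$ which is the identity on $\Q[U]$.
\end{Lm}

\begin{proof}
Fix $q$. Let $\mathcal R_q$ be the subring generated by $\Q[U]$ and the $(1-u)^{-1}$ with $u\notin U_q$. Let $\mathcal D_q\subset\mathcal Q_q$ be the division ring generated by $U_q$; it is normalized by $U$. By Lemma \ref{indep}, the ring $\mathcal A=\sum_{g\in U}\mathcal D_qg$ is a crossed product of $\mathcal D_q$ with $U/U_q$. This group is torsion-free nilpotent, so $\mathcal A$ is a directed union of iterated skew Laurent polynomial rings over $\mathcal D_q$, and hence an Ore domain. The division ring generated by $\mathcal A$ in $\mathcal D$ is therefore its Ore ring of fractions. It contains $\mathcal R_q$ and embeds over $\mathcal A$ in the Malcev--Neumann ring $\mathcal D_q((U/U_q))$.

In the latter ring, the series with coefficients in $\Q[U_q]$ form a subring. Since $U_q$ is convex, expanding the coefficients identifies this subring with the ring of those series in $\Q((U))$ whose support meets every coset of $U_q$ in a finite set. It contains $\Q[U]$ and, for $u\notin U_q$, the inverse \eqref{geom} of $1-u$. So it contains the image of $\mathcal R_q$.

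We have obtained embeddings $\mathcal R_q\to\Q((U))$ over $\Q[U]$. They are determined by their values on $\Q[U]$, so they agree with each other and define an embedding of $\mathcal R=\bigcup_q\mathcal R_q$.
\end{proof}

Thus every element of $\mathcal R$ has a \emph{support} in $U$, which is empty only for zero. The support of a vector with coordinates in $\mathcal R$ is the union of the supports of its coordinates.

\subsection{}\label{generic}
Let $K$ be a field of characteristic zero and $I$ a set. A family
\[
f_i=r+\sum_{n\ge1}t_{i,n}r^{n+1},\qquad i\in I,
\]
is \emph{generic} if finitely many of the $t_{i,n}$ (possibly none) belong to $K$ and the others are independent indeterminates over $K$. We apply the preceding subsections to the field $L$ generated over $K$ by all $t_{i,n}$. Let $\mathcal G\le U$ be the group of series $r+\sum_m c_mr^{m+1}$ such that $c_m\in K[t_{i,n}:i\in I,\ n\le m]$ for every $m$. It contains $G_K[[r]]$ and all $f_i$, and it is closed under $g\mapsto g^s$ for $s\in K$.

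For all large $n$ there is a $K$-derivation $D_{i,n}$ of $L$ which, acting on coefficients, satisfies
\[
D_{i,n}f_i=\bigl(f_i(r)\bigr)^{n+1},\qquad D_{i,n}f_j=0\quad(j\ne i).
\]
Here the power is taken in the ring $L[[r]]$. This derivation annihilates all $t_{j,m}$ with $m<n$. So $(D_{i,n}g)\circ g^{-1}=O(r^{n+1})$ for $g\in\mathcal G$. Let $\partial_ig\in\mathcal S$ be the symbol of this family, and put $\partial g:=(\partial_ig)_{i\in I}\in\mathcal S^I$. For any derivation $D$ of $L$ the chain rule gives
\[
D(gh)\circ(gh)^{-1}=(Dg)\circ g^{-1}+g_*\bigl((Dh)\circ h^{-1}\bigr).
\]
By \eqref{symbol}, $\partial(gh)=\partial g+g\,\partial h$. Hence
\[
g\bullet x:=gx+\partial g
\]
is an action of $\mathcal G$ on $\mathcal S^I$. Fixed points, orbits and stabilizers will refer to this action unless a tree is mentioned. It has the following properties.
\begin{itemize}
\item Every $g\ne1$ has exactly one fixed point, $x_g:=(1-g)^{-1}\partial g$. Therefore the centralizer of $g$ fixes $x_g$.
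\item $\partial$ vanishes on $G_K[[r]]$, and $\partial f_i$ is the $i$th coordinate vector $\epsilon_i$. Therefore $f_iG_K[[r]]f_i^{-1}$ fixes $f_i\bullet0=\epsilon_i$.
\end{itemize}

For $H\le\mathcal G$, let $V(H)$ be the set of vectors in $\mathcal R^I$ supported in $H$. We call $H$ \emph{admissible} if $\partial(H)\subset V(H)$. In that case $V(H)$ is $H$-invariant and, by \eqref{geom}, contains $x_h$ for all $1\neq h\in H$. Note that $V(H)$ always contains the $\epsilon_i$.

\section{Proof of Theorem \ref{main}}

\subsection{}
We begin with a single amalgamation.

\begin{Th}\label{step}
Let $H\le\mathcal G$ be admissible, let $p\in V(H)$, and let $C$ be the stabilizer of $p$ in $H$. Let $A\le\mathcal G$ contain $C$ and fix $p$, and put $\widetilde H=\langle H,A\rangle$.

\noindent{\rm(a)} $\widetilde H$ is admissible, and the natural map $H*_CA\to\widetilde H$ is an isomorphism.

\noindent{\rm(b)} Points of $V(H)$ in the same $\widetilde H$-orbit are in the same $H$-orbit. The stabilizer of $p$ in $\widetilde H$ is $A$. A point of $V(H)$ outside $H\bullet p$ has the same stabilizer in $\widetilde H$ as in $H$.

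\noindent{\rm(c)} If $w\in\widetilde H$ is not conjugate in $\widetilde H$ into $H$ or $A$, then the stabilizer of $x_w$ in $\widetilde H$ is infinite cyclic.
\end{Th}

\begin{proof}
Clearly $A\cap H=C$. For $a\in A$ we have $\partial a=(1-a)p\in V(\widetilde H)$, so $\widetilde H$ is admissible by the cocycle identity. Put $b(g):=g\bullet p-p$. This cocycle vanishes on $A$, and for $h\in H$ the vector $b(h)\in V(H)$ vanishes only when $h\in C$. Moreover, $g\bullet x-p=g(x-p)+b(g)$.

For a product $g=h_1a_1\cdots h_ka_kh_{k+1}$ with $h_j\in H$ and $a_j\in A$, set $g_0=1$ and $g_j=h_1a_1\cdots h_ja_j$. Then for $x\in V(H)$
\begin{equation}\label{sum}
g\bullet x-p=\sum_{j=1}^kg_{j-1}b(h_j)+g_k(h_{k+1}\bullet x-p).
\end{equation}
The terms on the right are supported in $g_0H,\dots,g_kH$, respectively.
\smallskip

(a) It suffices to show that $a_1h_2a_2\cdots h_ka_k\notin H$ whenever $k\ge1$, $a_j\in A\setminus C$ and $h_j\in H\setminus C$. Take a counterexample with minimal $k$. Then $k\ge2$, since $A\cap H=C$. Choose $h_1\in H$ with $h_1a_1\cdots h_ka_k=1$. The cosets $g_0H,\dots,g_{k-1}H$ are distinct, because $g_i^{-1}g_j\in H$ with $0\le i<j<k$ would give a shorter counterexample. Formula \eqref{sum} with $x=p$ and $h_{k+1}=1$ reads
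\[
0=\sum_{j=1}^kg_{j-1}b(h_j).
\]
The terms have disjoint supports, so $b(h_2)=0$. This contradicts $h_2\notin C$.
\smallskip

(b) Let $g\bullet x=y$, where $x,y\in V(H)$ and $g\in\widetilde H\setminus H$. Write $g$ as above with $k\ge1$, all $a_j\notin C$, and $h_2,\dots,h_k\notin C$. By (a), the cosets $g_0H,\dots,g_kH$ are distinct. The left side of \eqref{sum} is supported in $g_0H=H$, so every term on the right except the first vanishes. Hence
\[
g=h_1a_1h_2,\qquad h_2\bullet x=p,\qquad y=h_1\bullet p .
\]
All three assertions follow.
\smallskip

(c) After inverting and conjugating $w$, we may assume that $w>1$ and $w=h_1a_1\cdots h_ka_k$, where $k\ge1$ and no factor lies in $C$. By \eqref{geom},
\[
x_w-p=(1-w)^{-1}b(w)=\sum_{n\ge0}\sum_{j=1}^kw^ng_{j-1}b(h_j).
\]
The cosets $w^ng_{j-1}H$ are distinct: they are the vertices of type $H$ on a ray $\rho$ in the Bass--Serre tree of $H*_CA$. Since all $b(h_j)\ne0$, they are exactly the left cosets of $H$ which meet the support of $x_w-p$.

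Let $g\in\widetilde H$ fix $x_w$. Then $g(x_w-p)=(x_w-p)-b(g)$, and by \eqref{sum} the support of $b(g)$ meets only finitely many cosets. Thus $g\rho$ and $\rho$ share infinitely many vertices, so $g$ fixes the end of $\rho$. The signed shift along $\rho$ is then a homomorphism from the stabilizer of $x_w$ to $\Z$, and it is nonzero on $w$.

Suppose $g\ne1$ is in its kernel. Then $g$ fixes a vertex of the tree, so it is conjugate into $H$ or $A$. Its unique fixed point $x_w$ therefore lies in $\widetilde H\bullet V(H)$. By \eqref{sum}, the support of $x_w-p$ then meets only finitely many cosets, a contradiction. So the homomorphism is injective.
\end{proof}

\subsection{}
We return to the chain \eqref{chain}. Let $P_i$, $i\in I$, be the marked subgroups of $G_\delta$. Let $P_{i,\lambda}\le P_i$ be the value of the $i$th entry at stage $\lambda$, taken to be trivial before the entry appears. Call a step \emph{regular} if it is of type (ii) with $C_\alpha=C_{G_\alpha}(u_\alpha)$ for a regular element $u_\alpha$. Every other step has $C_\alpha=P_{i,\alpha}$ and $F_\alpha=P_{i,\alpha+1}$ for some $i$.

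Suppose we are given a field $K$ of characteristic zero, embeddings $\iota_i:P_i\to G_K[[r]]$, and a generic family $(f_i)_{i\in I}$. A homomorphism $\varphi:G_\lambda\to\mathcal G$ is \emph{standard} if
\begin{itemize}
\item[(S1)] $\varphi(h)=f_i\,\iota_i(h)f_i^{-1}$ for all $i\in I$ and $h\in P_{i,\lambda}$;
\item[(S2)] for every regular step $\alpha<\lambda$ there is an injective homomorphism $\chi_\alpha:F_\alpha\to(K,+)$ such that $\varphi(h)=\varphi(u_\alpha)^{\chi_\alpha(h)}$ for $h\in F_\alpha$.
\end{itemize}

\begin{Prop}\label{inj}
Let $\varphi:G_\lambda\to\mathcal G$ be standard, and let $G_\lambda$ act on $\mathcal S^I$ through $\varphi$.

\noindent{\rm(1)} $\varphi$ is injective and its image is admissible.

\noindent{\rm(2)} The points $\epsilon_i$ lie in distinct orbits, and the stabilizer of $\epsilon_i$ is $P_{i,\lambda}$.

\noindent{\rm(3)} If $x$ lies outside these orbits, then every finite subset of its stabilizer lies in a cyclic subgroup of $G_\lambda$ or in a conjugate of $F_\beta$ for some regular step $\beta<\lambda$.
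\end{Prop}

Note a consequence of (1)--(3). If $u\in G_\lambda$ is regular, then by (2) its fixed point $x_u$ lies outside the orbits of the $\epsilon_i$. By (3), the stabilizer of $x_u$ is abelian. It contains $C_{G_\lambda}(u)$, so
\begin{equation}\label{stab}
C_{G_\lambda}(u)\ \text{ is the stabilizer of }x_u .
\end{equation}

\begin{proof}
We use transfinite induction; restrictions of $\varphi$ to earlier terms are standard. The three statements pass to unions, which handles limit ordinals. They hold for the trivial group with all entries trivial. Since $G_0$ arises from that group by a non-regular step, it remains to pass from $G_\alpha$ to $G_{\alpha+1}$. We identify $G_\alpha$ with its image $H$ and put $A=\varphi(F_\alpha)$.

For a regular step take $p=x_{u_\alpha}$. Otherwise take $p=\epsilon_i$, where $i$ is the entry being enlarged. In both cases $p\in V(H)$, and its stabilizer in $H$ is $C_\alpha$, by \eqref{stab} or by (2). By (S2) or (S1), $A$ fixes $p$ and $\varphi$ is injective on $F_\alpha$. So Theorem \ref{step}(a) gives (1). No $\epsilon_j\ne p$ lies in $H\bullet p$, so Theorem \ref{step}(b) gives (2).

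For (3) we may assume that $x=x_w$ with $1\ne w\in G_{\alpha+1}$. If $w$ is not conjugate into $H$ or $A$, apply Theorem \ref{step}(c). Otherwise we can move $x$ within its orbit into $V(H)$. If now $x\in H\bullet p$, then the step is regular and the stabilizer of $x$ is conjugate to $F_\alpha$. If $x\notin H\bullet p$, its stabilizer is the same as in $G_\alpha$, and the induction hypothesis applies.
\end{proof}

\subsection{}\label{exist}
Next we construct standard homomorphisms by transfinite recursion. On $G_0$ and at non-regular steps, (S1) and the universal property of amalgams define $\varphi$. At limit ordinals we take unions.

Consider a regular step, with $\varphi$ already defined on $G_\alpha$, and let $c\in C_\alpha$. By \eqref{stab} and Proposition \ref{inj}(3), $c$ and $u_\alpha$ lie together in a cyclic group or in a conjugate of some $F_\beta$ with $\beta<\alpha$ regular. In either case
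\begin{equation}\label{chi}
\varphi(c)=\varphi(u_\alpha)^{\chi(c)}\quad\text{with}\quad\chi(c)\in K.
\end{equation}
As $\varphi$ is injective, $\chi:C_\alpha\to K$ is an injective homomorphism. To continue the recursion it suffices to extend $\chi$ to an injective homomorphism $\chi_\alpha:F_\alpha\to K$ and to define $\varphi$ on $F_\alpha$ by (S2). After tensoring with $\Q$, we see that such an extension exists if
\begin{equation}\label{rank}
\operatorname{rank}F_\alpha<[K:\Q]\qquad\text{or}\qquad\operatorname{rank}F_\alpha=[K:\Q]<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Only sufficiency needs proof. Let $G_0$ embed in $G[[r]]$. We first check that every $P_i$ does. The initial value of the entry embeds by assumption. If that value is abelian, then there is a last abelian value, since unions of abelian groups in a chain are abelian. This last value is torsion-free of cardinality at most $\mathfrak c$, so it embeds in $(\Co,+)$ and hence in $G[[r]]$. All remaining changes of the entry are of type (iii). If there are any, they start from an embeddable $BP$-group, and Theorem A applies.

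Now take a field $K\supset\Co$ of cardinality greater than $\mathfrak c$. The embeddings $\iota_i$ exist and \eqref{rank} holds at every regular step. So there is a standard homomorphism $\varphi:G_\delta\to\mathcal G$, and it is injective by Proposition \ref{inj}. Since $G_\delta$ has cardinality at most $\mathfrak c$, so does the field generated by the coefficients of the series in $\varphi(G_\delta)$. This field embeds in $\Co$, which completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{field} and Corollary \ref{analytic}}

\begin{proof}[Proof of Theorem \ref{field}]
(a) Necessity is clear. Assume that $G_0$ and all $F_\alpha$ embed in $G_\F[[r]]$. Each $P_i$ is one of these groups, or is a countable group which is an increasing union of torsion-free abelian groups of rank at most $[\F:\Q]$. So there are embeddings $\iota_i:P_i\to G_\F[[r]]$. Take $K=\F$ and let all $t_{i,n}$ be indeterminates.

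There is a standard homomorphism $\varphi:G_\delta\to\mathcal G$. If $[\F:\Q]$ is finite, this follows from \eqref{rank}. If it is infinite, we choose the $\chi_\alpha$ in advance, as follows. By Theorem \ref{main} and Section \ref{powers}, the centralizers of nontrivial elements of $G_\delta$ are countable, torsion-free, abelian and self-normalizing, and distinct ones meet trivially. Embed one centralizer from each conjugacy class in $(\F,+)$, and transport these embeddings by conjugation. This gives a conjugation invariant function $\ell:G_\delta\to\F$ which is an injective homomorphism on every abelian subgroup. Put $\chi_\alpha:=\ell|_{F_\alpha}/\ell(u_\alpha)$. If these maps were used at all earlier regular steps, then in \eqref{chi} we have $\chi(c)=\ell(c)/\ell(u_\alpha)$. So $\chi_\alpha$ extends $\chi$, as required.

It remains to specialize the indeterminates. Substituting integers for finitely many $t_{i,n}$ leaves the family $(f_i)$ generic. The substitution commutes with composition and with \eqref{power}, so it turns $\varphi$ into a standard homomorphism for the new family. By Proposition \ref{inj}, this homomorphism is still injective.

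List the nontrivial elements of $G_\delta$ as $g_1,g_2,\dots$. At stage $m$, finitely many indeterminates have received integer values. Some coefficient of the resulting series $\varphi(g_m)-r$ is a nonzero polynomial over $\F$ in finitely many of the remaining ones. Give these integer values at which the polynomial does not vanish. After all stages, set the unused indeterminates equal to zero. We obtain a homomorphism $\psi:G_\delta\to G_\F[[r]]$ with $\psi(g_m)\ne1$ for every $m$. It satisfies the formulas (S1) and (S2) with all $f_i\in G_\Z[[r]]$.
\smallskip

(b) Let $\mathcal E$ be the set of $g\in G_\Q[[r]]$ such that $g(mr)/m\in G_\Z[[r]]$ for some $m\in\N$. Any multiple of $m$ then works too. So $\mathcal E$ is a group, and a dilation conjugates each of its finitely generated subgroups into $G_\Z[[r]]$.

The group $\mathcal E$ is closed under rational powers. To see this, conjugate by a dilation so that $g\in G_\Z[[r]]$, and let $s=a/m$ with $a\in\Z$, $m\in\N$. The number $m^{2k}\binom sk$ is an integer: $\binom sk$ is integral at primes not dividing $m$, and every prime occurs in $k!$ with exponent at most $k$. As $\Delta^k(r)\in r^{k+1}\Z[[r]]$, formula \eqref{power} gives $g^s(m^2r)/m^2\in G_\Z[[r]]$.

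In (a) take $\F=\Q$ and choose the $\iota_i$ with values in $\{r/(1-cr):c\in\Q\}\le\mathcal E$. Then (S1), (S2) and induction give $\psi(G_\delta)\le\mathcal E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{analytic}]
Let $f_i=\lambda_ir+\sum_{n\geq1} t_{i,n}r^{n+1}$, $i=1,2$, have indeterminate coefficients, and put $\mu=\lambda_1\lambda_2$. Let $\mathcal O$ be the polynomial ring over $\Q$ in these coefficients, with $\mu$ and all $1+\mu^n$ inverted. For $h=\mu r+\sum_{n\geq1} h_nr^{n+1}$, the coefficient of $r^{n+1}$ in $h\circ h$ is $\mu(1+\mu^n)h_n$ plus a polynomial in $\mu,h_1,\dots,h_{n-1}$. Hence the equation
\[
h\circ h=f_1\circ f_1\circ f_2\circ f_2
\]
has exactly one solution of this form over $\mathcal O$, and also after every specialization of $\mathcal O$.

The assignment $a_i\mapsto f_i$, $c\mapsto h$ is a representation of $N_3$ over $\mathcal O$. By uniqueness, it specializes at $\lambda_1=\lambda_2=1$ to every representation in $G_\Q[[r]]$. One of these is faithful by Example \ref{ex}(3), so the representation over $\mathcal O$ is faithful. Now embed $\mathcal O$ in $\RR$ by choosing algebraically independent values $\lambda_i>1$ and $t_{i,n}\in(0,1)$. Then $f_1$ and $f_2$ converge. The germ $f_1\circ f_1\circ f_2\circ f_2$ has multiplier $\mu^2>1$, so by Koenigs' theorem it is analytically conjugate to $r\mapsto\mu^2r$. It therefore has a convergent square root with multiplier $\mu$, which must be $h$.
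\end{proof}

\section{Proof of Theorem \ref{limit}}

\subsection{}
Call a \emph{tower} a sequence $E_0\le\dots\le E_m$ in which $E_0$ is a finitely generated free group and
\[
E_{j+1}=E_j*_{\langle u_j\rangle}A_j,\qquad u_j\ne1,\qquad C_{E_j}(u_j)=\langle u_j\rangle,
\]
where $A_j$ is free abelian of finite rank.

By \cite{KM} and \cite{MR}, a finitely generated fully residually free group $\Gamma$ embeds in a group obtained from a finitely generated free group by finitely many operations (B2), and all groups so obtained are fully residually free. A noncyclic centralizer in such a group is conjugate to the abelian factor of an earlier step, so its extension can be merged with that step. Thus $\Gamma\le E_m$ for a tower with $A_j=\langle u_j\rangle\times\Z^{n_j}$, $n_j\ge1$. In this tower, $A_0,\dots,A_{j-1}$ represent the conjugacy classes of maximal noncyclic abelian subgroups of $E_j$.

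We shall lower the ranks of the $A_j$ by Dehn filling. We use the following results. In (F2)--(F4), $E$ is a finitely generated group, hyperbolic relative to a finite family $\{A_i\}$ of finitely generated subgroups. Given normal subgroups $M_i$ of $A_i$, we write $\bar E$ for the quotient of $E$ by the normal closure of $\bigcup_iM_i$.

\begin{itemize}
\item[(F1)] A finitely generated fully residually free group is hyperbolic relative to representatives of its maximal noncyclic abelian subgroups, and its finitely generated subgroups are relatively quasiconvex \cite[Thm.\,4.5, Prop.\,4.6]{D}.

\item[(F2)] If $u\in E$ has infinite order and is not conjugate into any $A_i$, then the maximal virtually cyclic subgroup containing $u$ can be added to the family $\{A_i\}$ \cite[Cor.\,1.7]{O1}.

\item[(F3)] There is a finite set $S\subset E\setminus\{1\}$ such that, if all $M_i$ avoid $S$, then the groups $A_i/M_i$ embed in $\bar E$ and $\bar E$ is hyperbolic relative to them \cite[Thm.\,1.1]{O2}. In particular, they are almost malnormal in $\bar E$.

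\item[(F4)] Let $\Gamma\le E$ be relatively quasiconvex. Its infinite intersections with conjugates of the $A_i$ form finitely many $\Gamma$-conjugacy classes. Conjugating representatives back into the $A_i$ gives finite families $\mathcal B_i$ of subgroups of $A_i$. If $E$ is torsion-free, there is a finite set $S\subset E\setminus\{1\}$ such that $\Gamma\to\bar E$ is injective whenever all $M_i$ avoid $S$ and
\[
M_i\cap B=\{1\},\qquad M_i\cap Bs=\emptyset\qquad\bigl(B\in\mathcal B_i,\ s\in(S\cap A_i)\setminus B\bigr).
\]
This is \cite[Prop.\,4.6]{GM} in the case where the induced filling of $\Gamma$ is trivial.
\end{itemize}

\begin{Lm}\label{lattice}
Let $d\ge1$, let $\mathcal B$ be a finite family of subgroups of $\Z^n$ of rank at most $d$, and let $S\subset\Z^n$ be finite. There is a homomorphism $\pi:\Z^n\to\Z^d$ which is injective on every $B\in\mathcal B$ and satisfies $\pi(s)\notin\pi(B)$ for all $B\in\mathcal B$ and $s\in S\setminus B$.
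\end{Lm}

\begin{proof}
For each pair $(B,s)$ with $s\notin\Q B$, choose a homomorphism $\xi:\Z^n\to\Z$ which vanishes on $B$ but not on $s$. Choose also a prime $l$ not dividing $\xi(s)$, using different primes for different pairs. If the first coordinate of $\pi$ is congruent to $\xi$ modulo $l$, then $\pi(s)\notin\pi(B)$.

By the Chinese remainder theorem, these congruences together define a coset of a subgroup of finite index in $\operatorname{Hom}(\Z^n,\Z^d)$. Such a coset is Zariski dense. Injectivity on $B$ is a nonempty Zariski open condition, so some $\pi$ in the coset is injective on all $B\in\mathcal B$. It is then injective on $\Z^n\cap\Q B$, which handles the pairs with $s\in\Q B\setminus B$.
\end{proof}

\begin{Prop}\label{tower}
Let $d\ge1$. If the abelian subgroups of a finitely generated fully residually free group $\Gamma$ have rank at most $d$, then $\Gamma$ embeds in the last term of a tower whose abelian factors have rank at most $d$.
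\end{Prop}

\begin{proof}
Take $\Gamma\le E_m$ as above. For $j<m$, the element $u_j$ has cyclic centralizer in $E_j$, so it is not conjugate into $A_0,\dots,A_{j-1}$. As $E_j$ is torsion-free, the maximal virtually cyclic subgroup containing $u_j$ is $\langle u_j\rangle$. By (F1) and (F2), $E_j$ is hyperbolic relative to $A_0,\dots,A_{j-1},\langle u_j\rangle$.

Let $S\subset E_m\setminus\{1\}$ be a finite set containing all $u_j$, the sets provided by (F3) for these $m$ structures, and the set provided by (F1) and (F4) for $\Gamma\le E_m$. The members of $\mathcal B_j$ are conjugate to abelian subgroups of $\Gamma$, so they have rank at most $d$. Apply Lemma \ref{lattice} to $A_j$, to the family $\mathcal B_j$ with the trivial subgroup added, and to $S\cap A_j$. Let $M_j$ be the kernel of the resulting map. Then $A_j/M_j$ is free abelian of rank at most $d$, the group $M_j$ avoids $S$, and the conditions of (F4) hold.

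Let $\bar E_j$ be the quotient of $E_j$ by the normal closure of $M_0,\dots,M_{j-1}$. By (F4), $\Gamma$ embeds in $\bar E_m$. For $j<m$, apply (F3) with the trivial normal subgroup of $\langle u_j\rangle$. It shows that $\langle u_j\rangle$ embeds in $\bar E_j$ as an almost malnormal subgroup, so $C_{\bar E_j}(u_j)=\langle u_j\rangle$. This group also embeds in $A_j/M_j$, which is torsion-free and in which $u_j$ is nontrivial. Comparing presentations, we get
\[
\bar E_{j+1}=\bar E_j*_{\langle u_j\rangle}(A_j/M_j).
\]
Since $\bar E_0=E_0$, this is the required tower.
\end{proof}

\subsection{}
We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{limit}]
The condition on ranks is necessary by \eqref{centr}. Suppose it holds. Then $\Gamma$ embeds in the last term of a tower $E_0\le\dots\le E_m$ whose abelian factors have rank at most $[\F:\Q]$. For finite degree this is Proposition \ref{tower}, and for infinite degree any tower containing $\Gamma$ will do.

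Build $E_0$ from $\Z$ by steps of type (i) with infinite cyclic factors. Each step of the tower is then of type (ii), up to conjugation, and all marked subgroups remain abelian. Indeed, if $u_j$ is not regular, we may conjugate it into a marked subgroup $P$, and then $P\le C_{E_j}(u_j)=\langle u_j\rangle\le P$. By Theorem \ref{field}(a), $E_m$ embeds in $G_\F[[r]]$.

If $\Gamma$ does not contain $\Z^2$, use Proposition \ref{tower} with $d=1$ and Theorem \ref{field}(b).
\end{proof}

\begin{thebibliography}{DDMS}

\bibitem[BGSS]{BGSS} E. Breuillard, T. Gelander, J. Souto and P. Storm, Dense embeddings of surface groups, Geom. Topol. {\bf 10} (2006), 1373--1389.

\bibitem[Br]{Br} A. Brudnyi, Subgroups of the group of formal power series with the big powers condition, C. R. Math. Acad. Sci. Soc. R. Can. {\bf 41} (2019). Numbering follows the arXiv version of August 2019.

\bibitem[CCGS]{CCGS} S. Cantat, D. Cerveau, V. Guirardel and J. Souto, Surface groups in the group of germs of analytic diffeomorphisms in one variable, Enseign. Math. {\bf 66} (2020); arXiv:1909.01581.

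\bibitem[D]{D} F. Dahmani, Combination of convergence groups, Geom. Topol. {\bf 7} (2003), 933--963.

\bibitem[DDMS]{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, Analytic pro-$p$ groups, 2nd ed., Cambridge University Press, 1999.

\bibitem[Gr]{Gr} J. Gr\"ater, Free division rings of fractions of crossed products of groups with Conradian left-orders, Forum Math. {\bf 32} (2020), 739--772.

\bibitem[GM]{GM} D. Groves and J. F. Manning, Quasiconvexity and Dehn filling, Amer. J. Math. {\bf 143} (2021); arXiv:1708.07968.

\bibitem[H]{H} I. Hughes, Division rings of fractions for group rings, Comm. Pure Appl. Math. {\bf 23} (1970), 181--188.

\bibitem[J]{J} A. Jaikin-Zapirain, Free $\Q$-groups are residually torsion-free nilpotent, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 57} (2024); arXiv:2212.00402.

\bibitem[KM]{KM} O. Kharlampovich and A. Myasnikov, Irreducible affine varieties over a free group. II, J. Algebra {\bf 200} (1998), 517--570.

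\bibitem[MRR]{MRR} J.-F. Mattei, J. C. Rebelo and H. Reis, Generic pseudogroups on $(\Co,0)$ and the topology of leaves, Compos. Math. {\bf 149} (2013); arXiv:1111.2364.

\bibitem[MR]{MR} A. G. Myasnikov and V. N. Remeslennikov, Exponential groups. II. Extensions of centralizers and tensor completion of CSA-groups, Internat. J. Algebra Comput. {\bf 6} (1996), 687--711.

\bibitem[N]{N} B. H. Neumann, On ordered division rings, Trans. Amer. Math. Soc. {\bf 66} (1949), 202--252.

\bibitem[O1]{O1} D. V. Osin, Elementary subgroups of relatively hyperbolic groups and bounded generation, Internat. J. Algebra Comput. {\bf 16} (2006), 99--118.

\bibitem[O2]{O2} D. V. Osin, Peripheral fillings of relatively hyperbolic groups, Invent. Math. {\bf 167} (2007), 295--326.

\bibitem[PT]{PT} J. Peterson and A. Thom, Group cocycles and the ring of affiliated operators, Invent. Math. {\bf 185} (2011), 561--592.

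\end{thebibliography}

\end{document}
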